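# Saturation of permutation matrices in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berendsohn proved that a $k\times k$ permutation matrix has bounded saturation function if and only if it is indecomposable, with the bound $9k^4$. We extend this classification to every dimension $d\ge2$. A $d$-dimensional permutation matrix of order $k\ge2$ has saturation function $\Theta(n^{d-1})$ if it is decomposable, and $\Theta(n^{d-2})$ otherwise. In the second case we prove the bound $O(d^2k^2n^{d-2})$, which is best possible up to an absolute constant. In the plane we improve $9k^4$ to $25k^2$, with a short proof.

## 1. Introduction

We identify a $d$-dimensional 0-1 matrix with its set of 1-entries, and write $x_j(p)$ for the $j$-th coordinate of a point $p$. A *pattern* is a nonempty matrix $P\subseteq[k_1]\times\dots\times[k_d]$. An *occurrence* of $P$ in $M\subseteq[n]^d$ is a tuple $f=(f_1,\dots,f_d)$ of strictly increasing maps $f_j:[k_j]\to[n]$ with $f(P)\subseteq M$. The matrix $M$ is *$P$-free* if it has no occurrence of $P$, and *$P$-saturated* if it is a maximal $P$-free subset of $[n]^d$. The *saturation function* $\operatorname{sat}(P,n)$ is the least size of a $P$-saturated subset of $[n]^d$.

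A *layer* of a box is obtained by fixing one coordinate. As in [KM], a *permutation matrix of order $k$* is a pattern $P\subseteq[k]^d$ with exactly one point in every layer.

A pattern is *decomposable* if it can be partitioned into two nonempty parts such that, in each coordinate, one part lies strictly before the other. Which part comes first may depend on the coordinate. For $d=2$ this is the usual notion: the pattern is block diagonal or block antidiagonal.

### Previous results

Matrix saturation was introduced by Brualdi and Cao [BC]. For $d=2$, Fulek and Keszegh [FK] proved that $\operatorname{sat}(P,n)$ is either $O(1)$ or $\Theta(n)$, and that it is linear for decomposable $P$. Geneson [G] proved that it is bounded for almost all permutation matrices, and proposed studying higher dimensions.

Berendsohn [B] proved that $\operatorname{sat}(P,n)\le 9k^4$ for every indecomposable $k\times k$ permutation matrix, completing the planar classification. He asked for a better bound and a simpler construction. To our knowledge, $9k^4$ has remained the best bound.

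Higher dimensions were studied in [T, GT, BDGG]. Geneson and Tsai [GT] showed that a saturation function is either $O(1)$ or $\Omega(n)$. They also determined the order of the semisaturation function, which is a lower bound for it. Brahms, Duan, Geneson and Greene [BDGG] found the first pattern with bounded saturation function for $d>2$. They record as open whether $\operatorname{sat}(P,n)$ is always $\Theta(n^r)$ for an integer $r$. For permutation matrices with $d\ge3$, the general results give $\Omega(n^{d-2})$ and $O(n^{d-1})$, and we know of no earlier classification.

### New results

**Theorem 1.** *Let $d\ge2$ and $n\ge k\ge2$, and let $P$ be a $d$-dimensional permutation matrix of order $k$.*

*(a) If $P$ is decomposable, then*
$$n^{d-1}\le \operatorname{sat}(P,n)\le d(k-1)\,n^{d-1}.$$

*(b) If $P$ is indecomposable, then*
$$2(k-1)\,n^{d-2}\le \operatorname{sat}(P,n)\le 135\binom d2k^2\,n^{d-2}.$$
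*If moreover $d=2$, then $\operatorname{sat}(P,n)\le 25k^2$.*

The main contribution is the pair of upper bounds in (b). The other inequalities are elementary or adapt arguments of [FK]. The next theorem shows that the upper bounds in (b) have the right dependence on $n$, $k$ and $d$.

**Theorem 2.** *For all $d\ge2$ and $k\ge4$ there is an indecomposable $d$-dimensional permutation matrix $P$ of order $k$ such that, for all $n>2k$,*
$$\operatorname{sat}(P,n)\ge\binom d2(k-2)(k-3)(n-2k)^{d-2}.$$

The classification also extends to patterns with empty layers. An *outer layer* is the first or last layer in some direction.

**Theorem 3.** *Let $d\ge2$, and let $P$ be a pattern with at least two points and at most one point in each layer. If $P$ is indecomposable and has no empty outer layer, then $\operatorname{sat}(P,n)=\Theta(n^{d-2})$. Otherwise $\operatorname{sat}(P,n)=\Theta(n^{d-1})$.*

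### Method

We use the witness method of [FK], and build witnesses from copies of $P$ with one point removed, as in [G, B]. There are three new ingredients.

1. In the plane, three such copies suffice for each axis (Section 3). The number used in [B] is not bounded independently of $P$.
2. For $d\ge3$, an indecomposable matrix may have only decomposable planar projections. An example is $\{(1,2,3),(2,3,1),(3,1,2)\}$. Section 4 gives a construction that covers this situation.
3. Witnesses for the $d$ axes can always be combined (Section 5). Unlike in the plane, this does not follow directly from indecomposability.

The proofs are self-contained.

## 2. Witnesses and pieces

In Sections 2–5, $P$ is a $d$-dimensional permutation matrix of order $k\ge2$. Its points are $p_1,\dots,p_k$, where $x_1(p_s)=s$. We put $\ell=p_1$ and $r=p_k$. The words *left* and *right* refer to the first coordinate.

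It is convenient to work in $\mathbb R^d$. A *copy* of $P$ in $W\subseteq\mathbb R^d$ is a map $\varphi:P\to W$ such that
$$x_j(p)<x_j(p')\ \Longrightarrow\ x_j(\varphi(p))<x_j(\varphi(p'))\qquad\text{for all }p,p'\in P,\ j\in[d].$$
For $W\subseteq[n]^d$, copies are the same as occurrences. We call $W$ *$P$-free* if it has no copy of $P$. We say that $W$ *blocks* a point $z$ if some copy of $P$ in $W\cup\{z\}$ uses $z$.

An *$i$-witness* is a finite $P$-free set $W\subseteq\mathbb R^d$ that blocks every point of the $i$-th coordinate axis and satisfies $x_j(w)\ne0$ for all $w\in W$ and $j\ne i$.

We may reflect or permute coordinates, doing the same to $P$ and $W$. We may also *relabel* an $i$-witness: change the values taken by each coordinate, preserving their order and, in coordinates $j\ne i$, their signs. The result is again an $i$-witness, because the changes extend to increasing bijections of $\mathbb R$ that fix $0$ for $j\neq i$.

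For $q\in P$, a *$q$-piece* is the image of a map $\psi:P\setminus\{q\}\to\mathbb R^d$ that preserves the strict order in every coordinate and satisfies
$$\operatorname{sign}x_j(\psi(p))=\operatorname{sign}\bigl(x_j(p)-x_j(q)\bigr)\qquad(p\ne q,\ j\ge2).$$
If $q=p_s$, the *window* of the piece is the open interval
$$\bigl(x_1(\psi(p_{s-1})),\ x_1(\psi(p_{s+1}))\bigr).$$
Its left endpoint is $-\infty$ if $q=\ell$, and its right endpoint is $+\infty$ if $q=r$.

For $\xi$ in the window, the point $(\xi,0,\dots,0)$ completes the piece to a copy of $P$. Hence:

> A finite $P$-free union of pieces whose windows cover $\mathbb R$ is a $1$-witness.

A piece is *standard in coordinate $j\ge2$* if $x_j(\psi(p))=x_j(p)-x_j(q)$ for all $p\ne q$.

## 3. An indecomposable planar projection

Let $P_{1j}$ be the projection of $P$ to coordinates $1$ and $j$. It is a $k\times k$ permutation matrix.

**Proposition 4.** *If $P_{1j}$ is indecomposable for some $j\ge2$, then $P$ has a $1$-witness with at most $3k$ points, on which $x_j$ takes at most $2k$ values.*

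The left-to-right arrangement below appears in [B, Section 3], vertical stretching comes from [G], and the row count (2) is used in [B, Section 2]. What is new is the choice of the point $v$ and of the rows shared by the pieces.

*Proof.* Write $h=x_j$ and call it the *height*. Reflect so that $h(\ell)<h(r)$. Since $P_{1j}$ is indecomposable, $\ell$ is not the lowest point. Define

- $b$ to be the rightmost point lower than $\ell$;
- $u$ to be the highest point to the left of $b$.

Then $h(b)<h(\ell)\le h(u)$. Partition $P$ into
$$G=\{p:h(p)<h(b)\},\qquad Q=\{p:h(b)\le h(p)\le h(u)\},\qquad H=\{p:h(p)>h(u)\}.$$
By the choice of $b$, all of $G$ is left of $b$. By the choice of $u$, all of $H$ is right of $b$.

Let $v$ be the rightmost point of $Q$. If $v=b$, then $r\in H$, and $G\cup Q$ lies left of and below $H$. This contradicts the indecomposability of $P_{1j}$. So $v$ is right of $b$, and hence higher than $\ell$. Every point to the right of $v$ belongs to $H$. In particular, either $v=r$ or $r\in H$, and so
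$$h(\ell)<h(v)\le h(r).$$

**Construction.** Take a $v$-piece, an $\ell$-piece and an $r$-piece, giving the image of $p$ the following height.

| | $p\in G$ | $p\in Q$ | $p\in H$ |
|---|---|---|---|
| $v$-piece | $h(p)-2k$ | $h(p)-h(v)$ | $h(p)+k$ |
| $\ell$-piece | $h(p)-2k$ | $h(p)-h(\ell)$ | $h(p)+k$ |
| $r$-piece | $h(p)-2k$ | $h(p)-h(r)$ | $h(p)-h(r)$ |

These heights have the required order and signs. In all coordinates other than $1$ and $j$, let the pieces be standard.

Choose the first coordinates so that the following four blocks occupy disjoint intervals, in this order from left to right:

- $A$: the part of the $v$-piece coming from points left of $v$;
- $B$: the $\ell$-piece;
- $C$: the $r$-piece;
- $D$: the part of the $v$-piece coming from points right of $v$.

If $v=r$, then $D$ is empty, and we also omit $C$. Let $W$ be the union of the blocks.

The window of $B$ contains everything left of $B$. If $v\ne r$, the window of $A\cup D$ contains everything between $A$ and $D$, and the window of $C$ contains everything right of $C$. If $v=r$, the window of $A$ contains everything right of $A$. In both cases the windows cover $\mathbb R$.

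**The set $W$ is $P$-free.** Suppose that $\varphi$ is a copy of $P$ in $W$. Call a point of $W$ *low* if its height is at most $-k$, *high* if its height is at least $k$, and *middle* otherwise.

There are at most $|G|$ low heights, and every point of $P\setminus G$ has at least $|G|$ points below it. So only points of $G$ can have low images. The same argument applies at the top. Thus
$$\varphi(p)\text{ low}\Rightarrow p\in G,\qquad \varphi(p)\text{ high}\Rightarrow p\in H.\tag{1}$$

Next, let $p,p'\in P$, and let $c$ be an integer with $h(p)\le c\le h(p')$. Then it is impossible that
$$h(\varphi(p))\ge h(p)-c\quad\text{and}\quad h(\varphi(p'))\le h(p')-c.\tag{2}$$
Otherwise, $h(p')-h(p)+1$ points would have distinct nonzero integer heights in $[h(p)-c,\ h(p')-c]$. This interval contains only $h(p')-h(p)$ nonzero integers.

By (1), $\varphi(b)$ and $\varphi(u)$ are middle points. All points of $D$ are high, so there are three cases.

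*Case 1: $\varphi(b)\in A$.* Since $u$ is left of $b$, also $\varphi(u)\in A$. The middle points of $A$ have heights in $[h(b)-h(v),\ h(u)-h(v)]$. So (2) holds with $(p,p',c)=(b,u,h(v))$, a contradiction.

*Case 2: $\varphi(b)\in B$.* Then $h(\varphi(b))\ge h(b)-h(\ell)$ and $\varphi(u)\in A\cup B$. Since $h(v)>h(\ell)$, every middle point of $A\cup B$ has height at most $h(u)-h(\ell)$. So (2) holds with $(p,p',c)=(b,u,h(\ell))$, a contradiction.

*Case 3: $\varphi(b)\in C$.* A point mapped into $A\cup B$ is left of $b$, so it is not in $H$. By (1), its image is not high. The block $C$ has no high points, while all points of $D$ are high. Hence $\varphi^{-1}(D)$ lies right of and above the rest of $P$, which contains $b$. Since $P_{1j}$ is indecomposable, $\varphi^{-1}(D)$ is empty.

Since $C$ is present, $v\neq r$, so $H\ne\varnothing$. The highest point $t$ of $P$ therefore lies in $H$, to the right of $b$. It follows that $\varphi(t)\in C$. Now $h(\varphi(b))\ge h(b)-h(r)$ and $h(\varphi(t))\le h(t)-h(r)$. So (2) holds with $(p,p',c)=(b,t,h(r))$, a contradiction.

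**Size.** Clearly $|W|\le3(k-1)$. The number of negative heights is at most
$$|G|+h(r)-h(b)=h(r)-1.$$
The number of positive heights is at most
$$k-h(u)+\max\{h(u)-h(\ell),\ k-h(r)\}.$$
The sum of these bounds is $\max\{k-1+h(r)-h(\ell),\ 2k-1-h(u)\}<2k$. ∎

For example, if the heights of $P$ from left to right are $2,4,1,6,3,5$, then those of $W$ are
$$\underbrace{-1,\,1,\,-2,\,12}_{A},\quad\underbrace{2,\,-1,\,12,\,1,\,11}_{B},\quad\underbrace{-3,\,-1,\,-4,\,1,\,-2}_{C},\quad\underbrace{11}_{D}.$$

## 4. Decomposable planar projections

A subset of $P$ is a *$j$-interval* if its points are consecutive in coordinate $j$. For finite sets $S,T\subseteq\mathbb R^d$, say that $S$ is *inside $T$ in coordinate $j$* if $|x_j(w)|<|x_j(w')|$ for all $w\in S$ and $w'\in T$.

In that case no point of $T$ lies weakly between two points of $S$ in coordinate $j$. So for every copy $\varphi$ of $P$ in $S\cup T$, the set $\varphi^{-1}(S)$ is a $j$-interval.

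Given two unions of pieces, we may choose independently for each $j\ge2$ which is inside the other. To do so, start with standard pieces and multiply coordinate $j$ of the outer union by $k$.

**Proposition 5.** *Suppose that $P$ is indecomposable, but $P_{1j}$ is decomposable for every $j\ge2$. Then $P$ has a $1$-witness with at most $3k$ points.*

*Proof.* The hypotheses imply $d\ge3$. For $1\le s\le k-1$, put
$$X_s=\{p_1,\dots,p_s\},\qquad Y_s=P\setminus X_s.$$
For $j\ge2$, let $K_j$ be the set of those $s$ for which $X_s$ lies entirely before $Y_s$ in coordinate $j$. After reflecting some of the coordinates $2,\dots,d$, every $K_j$ is nonempty. Since $P$ is indecomposable, $\bigcap_{j\ge2}K_j=\varnothing$. Put
$$\alpha_j=\min K_j,\qquad\beta_j=\max K_j,\qquad\alpha=\max_{j\ge2}\alpha_j,\qquad\beta=\min_{j\ge2}\beta_j.$$

Suppose that $X_s$ is a $j$-interval and $s\ge\alpha_j$. Then $X_s\supseteq X_{\alpha_j}$ contains the first point in coordinate $j$, so $s\in K_j$. Symmetrically, if $Y_s$ is a $j$-interval and $s\le\beta_j$, then $s\in K_j$. This gives three facts.

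**(F1)** If $X_s$ is a $j$-interval, then $s\le\beta_j$.

**(F2)** If $Y_s$ is a $j$-interval, then $s\ge\alpha_j$.

**(F3)** If $\alpha\le s\le\beta$, then for some $j\ge2$ neither $X_s$ nor $Y_s$ is a $j$-interval. Otherwise $s$ would belong to every $K_j$.

*Case 1: there are distinct coordinates $\mu,\nu\ge2$ with $\alpha_\mu=\alpha$ and $\beta_\nu=\beta$.*

Place an $r$-piece $F$ entirely to the left of an $\ell$-piece $E$. Their windows cover $\mathbb R$. Put $E$ inside $F$ in coordinate $\mu$, and $F$ inside $E$ in every other coordinate $j\ge2$.

Suppose that $\varphi$ is a copy of $P$ in $F\cup E$. Each piece has only $k-1$ points, so $\varphi^{-1}(F)=X_s$ and $\varphi^{-1}(E)=Y_s$ for some $1\le s\le k-1$. Then $Y_s$ is a $\mu$-interval, and $X_s$ is a $j$-interval for every $j\ne\mu$. Facts (F2) for $\mu$ and (F1) for $\nu$ give $\alpha\le s\le\beta$. This contradicts (F3).

*Case 2: there are no such coordinates.*

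Then a single coordinate $\mu$ is both the unique maximizer of $\alpha_j$ and the unique minimizer of $\beta_j$. Choose any other coordinate $\nu\ge2$. We have
$$\alpha_\nu<\alpha=\alpha_\mu\le\beta_\mu=\beta<\beta_\nu.$$
Let $q=p_\alpha$. Since $q\in Y_{\alpha_\nu}\cap X_{\beta_\nu}$,
$$x_\nu(\ell)<x_\nu(q)<x_\nu(r).\tag{3}$$

Let $U$ be the union of an $\ell$-piece and an $r$-piece, both with first coordinates $1,\dots,k-1$. Let $V$ be a $q$-piece whose window contains $[1,k-1]$. The three windows cover $\mathbb R$. Put $V$ inside $U$ in coordinate $\nu$, and $U$ inside $V$ in every other coordinate $j\ge2$.

Suppose that $\varphi$ is a copy of $P$ in $U\cup V$, and let $J=\varphi^{-1}(U)$. Then $J$ is a $j$-interval for every $j\ne\nu$, including $j=1$, and $P\setminus J$ is a $\nu$-interval. We observe the following.

- We have $q\in J$. Indeed, $V$ has only $\alpha-1$ points left of $U$, too few for $p_1,\dots,p_\alpha$. It has only $k-\alpha$ points right of $U$, too few for $p_\alpha,\dots,p_k$.
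- We have $J\ne P$, because $U$ has only $k-1$ distinct first coordinates.
- The set $J$ contains $\ell$ or $r$. Otherwise the $\nu$-interval $P\setminus J$ would contain $q$, by (3).

Thus either $J=Y_s$ with $1\le s<\alpha$, or $J=X_s$ with $\alpha\le s\le k-1$. The first possibility contradicts (F2) for $\mu$. In the second, (F1) for $\mu$ gives $s\le\beta$. But $Y_s$ is a $\nu$-interval and $X_s$ is an interval in all other coordinates, contradicting (F3). ∎

Applying Propositions 4 and 5 with each coordinate in the role of the first, we obtain:

**Corollary 6.** *If $P$ is indecomposable, then for every $i\in[d]$ it has an $i$-witness with at most $3k$ points.*

## 5. Combining the axes

A *full witness* is a finite $P$-free subset of $(\mathbb R\setminus\{0\})^d$ that blocks every point of every coordinate axis.

**Proposition 7.** *Suppose that, for each $i\in[d]$, the set $W_i$ is an $i$-witness with at most $m$ points. Then the $W_i$ can be relabelled so that their union is a full witness on which each of $x_2,\dots,x_d$ takes at most $3m$ values.*

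*Proof.* For $j\ge2$, let $b_j$ and $t_j$ be the points of $P$ with smallest and largest $j$-th coordinate. Reflect coordinates so that
$$x_1(b_j)<x_1(t_j)\qquad(2\le j\le d).\tag{4}$$
Then permute coordinates $2,\dots,d$ so that
$$x_1(t_2)\le x_1(t_3)\le\dots\le x_1(t_d).\tag{5}$$

We relabel the witnesses to obtain two properties.

**(i)** For each $j\in[d]$, the values of $x_j$ on $W_j$ are positive and exceed its values on every other $W_i$.

**(ii)** For $2\le j<i\le d$, the set $W_i$ is inside $W_j$ in coordinate $1$.

In a coordinate $j\ge2$, use values from $\{\pm1,\dots,\pm m\}$ for all $W_i$ with $i\ne j$, and values from $\{m+1,\dots,2m\}$ for $W_j$. In coordinate $1$, scale $W_d,W_{d-1},\dots,W_2$ in turn by sufficiently large positive factors. This gives (ii), since their first coordinates are nonzero. Finally, translate $W_1$ far to the right.

The union $W$ blocks all axes and has no zero coordinates. Each of $x_2,\dots,x_d$ takes at most $3m$ values on it. It remains to show that $W$ is $P$-free.

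Suppose that $\varphi$ is a copy of $P$ in $W$, and put $S_i=\varphi^{-1}(W_i)$. By (i), the sets $S_i$ partition $P$, and $S_i$ is a final segment of $P$ in coordinate $i$. No $S_i$ equals $P$, because $W_i$ is $P$-free. Hence, for $i\ge2$, a nonempty $S_i$ contains $t_i$ but not $b_i$.

Since $S_1\ne P$, there is a least $j\ge2$ with $S_j\ne\varnothing$. Let $S_i$ be the part containing $b_j$, so that $i\ne j$. If $i=1$, then (4) puts $t_j$ in the final segment $S_1$, although $t_j\in S_j$. So $i\geq2$, and $i>j$ by minimality.

Now $b_j,t_i\in S_i$ and $t_j\in S_j$, while (4) and (5) give
$$x_1(b_j)<x_1(t_j)\le x_1(t_i).$$
So the point $\varphi(t_j)\in W_j$ lies weakly between two points of $W_i$ in coordinate $1$. This contradicts (ii). ∎

**Lemma 8.** *Let $W$ be a full witness on which $x_j$ takes $N_j$ values, for each $j\in[d]$. If $n\ge\max_jN_j$, then*
$$\operatorname{sat}(P,n)\le n^{d-2}\sum_{i<j}N_iN_j.$$

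*Proof.* For each $j$, choose an increasing bijection $g_j$ of $\mathbb R$ that sends the negative values of $x_j$ on $W$ to an initial segment of $[n]$, and the positive values to a final segment. Call these $N_j$ elements of $[n]$ *special* for coordinate $j$. The set $M_0=(g_1,\dots,g_d)(W)$ is $P$-free. Extend it to a $P$-saturated set $M\subseteq[n]^d$.

Let $z\in[n]^d$ have no special coordinate except possibly the $i$-th. Let $z'$ be the point on the $i$-th axis with $x_i(z')=g_i^{-1}(x_i(z))$. In every coordinate, $z$ compares with the points of $M_0$ exactly as $z'$ compares with the corresponding points of $W$. Since $W$ blocks $z'$, the set $M_0$ blocks $z$. Hence $z\notin M$.

Thus every point of $M$ has at least two special coordinates, and the bound follows. ∎

## 6. Proofs of Theorems 1 and 2

The following lemma holds for arbitrary patterns and implies Theorem 1(a). For $d=2$ it goes back to [FK]. For the upper bound in higher dimensions, see also [BDGG].

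**Lemma 9.** *Let $P\subseteq[k_1]\times\dots\times[k_d]$ be a pattern and let $n\ge\max_jk_j$. Then $\operatorname{sat}(P,n)\le n^{d-1}\sum_j(k_j-1)$. If $P$ is decomposable, then $\operatorname{sat}(P,n)\ge n^{d-1}$.*

*Proof.* Fix $p\in P$. Every occurrence maps $p$ into the box
$$R=\prod_j\,[x_j(p),\ n-k_j+x_j(p)].$$
So $M=[n]^d\setminus R$ is $P$-free. Given an integer point $z\in R$, define
$$f_j(s)=\begin{cases}s,&s<x_j(p),\\ x_j(z),&s=x_j(p),\\ n-k_j+s,&s>x_j(p).\end{cases}$$
Then $f$ maps $p$ to $z$ and every other point of $P$ outside $R$. So $M$ is saturated, which gives the upper bound.

Now let $P$ be decomposable. After reflections, $P=S\cup T$ with nonempty sets
$$S\subseteq\prod_j[1,c_j],\qquad T\subseteq\prod_j[c_j+1,k_j]$$
for some integers $c_j$. It suffices to show that a saturated set $M$ meets each of the $n^{d-1}$ lines in direction $1$.

Suppose that $M$ misses the line formed by the points $z_s=(s,w_2,\dots,w_d)$, $s\in[n]$. For each $s$, choose an occurrence $f^s$ in $M\cup\{z_s\}$, and let $q_s\in P$ be the point mapped to $z_s$. We have $x_1(q_1)=1$ and $x_1(q_n)=k_1$, so $q_1\in S$ and $q_n\in T$. Choose $s$ with $q_s\in S$ and $q_{s+1}\in T$. Then
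$$f_1^{s+1}(c_1)\le s<f_1^s(c_1+1),\qquad f_j^{s+1}(c_j)<w_j<f_j^s(c_j+1)\quad(j\ge2).$$
Using $f_j^{s+1}$ up to $c_j$ and $f_j^s$ after $c_j$ therefore gives strictly increasing maps. They send $P$ to $f^{s+1}(S)\cup f^s(T)\subseteq M$, a contradiction. ∎

Call a point of $[n]^d$ *forced* if no occurrence of $P$ in the full matrix $[n]^d$ maps a point of $P$ to it. Every saturated set contains all forced points.

**Proof of Theorem 1(b).** A point $z$ with $x_1(z)=1$ can only be the image of $\ell$. It is therefore forced unless
$$x_2(\ell)\le x_2(z)\le n-k+x_2(\ell).$$
This gives $(k-1)n^{d-2}$ forced points. There are as many with $x_1(z)=n$, which proves the lower bound.

For the upper bound, Corollary 6 and Proposition 7 give a full witness with at most $3dk$ points. It satisfies $N_j\le3dk$ for all $j$, and $N_j\le9k$ for $j\ge2$. If $n\ge3dk$, Lemma 8 gives
$$\operatorname{sat}(P,n)\le\left(27d(d-1)+81\binom{d-1}2\right)k^2n^{d-2}\le135\binom d2k^2n^{d-2}.$$
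If $n<3dk$, the trivial bound $n^d\le9d^2k^2n^{d-2}$ suffices.

For $d=2$, both witnesses come from Proposition 4. Each takes at most $3k$ values in the direction of its own axis and at most $2k$ in the other direction. Hence $N_1,N_2\le5k$. Lemma 8 gives $\operatorname{sat}(P,n)\le25k^2$ for $n\ge5k$, and this bound is trivial for smaller $n$. ∎

**Proof of Theorem 2.** Let $\pi$ be the $k$-cycle
$$1\to2\to4\to6\to\cdots\to5\to3\to1,$$
which ascends through the even numbers in $[k]$ and descends through the odd ones. Then $|\pi(s)-s|\le2$ for all $s$. Put
$$P=\{(s,\pi(s),s,\dots,s):s\in[k]\}.$$
A $k$-cycle preserves no proper nonempty initial segment, so $P_{12}$ has no decomposition with the left part lower. Since $k\ge4$, we have $\pi(1)=2<\pi(k)$, so it has none with the left part higher. Hence $P_{12}$ is indecomposable, and so is $P$.

If a copy of $P$ in $[n]^d$ maps $p$ to $z$, then for all $i\ne j$,
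$$x_i(z)+\bigl(n+1-x_j(z)\bigr)\ge x_i(p)+\bigl(k+1-x_j(p)\bigr)\ge k-1.$$
Thus $z$ is forced whenever the left side is at most $k-2$. For a fixed ordered pair $(i,j)$, this holds for $\binom{k-2}2$ choices of $(x_i(z),x_j(z))$.

Restrict all other coordinates of $z$ to $[k+1,n-k]$. Then $i$ is the only coordinate with value at most $k$, and $j$ is the only one with value greater than $n-k$. So different ordered pairs give disjoint sets of points. The number of forced points is therefore at least
$$d(d-1)\binom{k-2}2(n-2k)^{d-2},$$
which is the claimed bound. ∎

## 7. Empty layers: proof of Theorem 3

The upper bound $O(n^{d-1})$ and the decomposable case follow from Lemma 9. If an outer layer of $P$ is empty, then the entire corresponding outer layer of $[n]^d$ is forced. So again $\operatorname{sat}(P,n)=\Theta(n^{d-1})$.

Assume now that $P$ is indecomposable and has no empty outer layer. The forced-point argument for Theorem 1(b) gives $\operatorname{sat}(P,n)\ge2(k_2-1)n^{d-2}$ for large $n$, where $k_2\ge2$.

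For the upper bound, delete the empty layers of $P$ to obtain an indecomposable permutation matrix $P'$. Put $\kappa=\max_jk_j$. Call a copy of $P'$ in $[n]^d$ *spread* if any two of its points differ by at least $\kappa$ in every coordinate. Since $P$ has no empty outer layer, every spread copy extends to an occurrence of $P$.

Let $W$ be a full witness for $P'$. Put $L=2\kappa(|W|+1)$, and let $n>2L$. Map $W$ into $[n]^d$, preserving the order in each coordinate, by sending the negative values to $2\kappa,4\kappa,\dots$ and the positive values to $\dots,n-4\kappa,n-2\kappa$. The resulting set $M_0$ is $P'$-free, and hence $P$-free. Call an element of $[n]$ *special* if it is at most $L$ or at least $n-L$.

Let $z\in[n]^d$ have no special coordinate except possibly the $i$-th. If $x_i(z)$ is at distance less than $\kappa$ from a value of $x_i$ on $M_0$, replace it by that value to obtain $z^*$. Otherwise put $z^*=z$.

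As in Lemma 8, there is a copy of $P'$ in $M_0\cup\{z^*\}$ that uses $z^*$. No other point of this copy has $i$-th coordinate $x_i(z^*)$. Distinct values of any coordinate on $M_0$ differ by at least $2\kappa$, and they are at distance at least $2\kappa$ from all nonspecial values. Replacing $z^*$ by $z$ therefore gives a spread copy of $P'$. So $M_0\cup\{z\}$ contains $P$.

Consequently, every point of a $P$-saturated extension of $M_0$ has at least two special coordinates. Hence
$$\operatorname{sat}(P,n)\le\binom d2(2L+1)^2n^{d-2}.\qquad∎$$
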